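\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{The continuous $3k-4$ theorem by counting and cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Roton's continuous $3k-4$ theorem says that if two sets of reals have a small sumset, then both have small diameter and the sumset contains a long interval. Its proof rests on an inequality of Ruzsa, and through it on Raikov's addition theorem on the circle. We give a short proof of the full theorem that needs neither result nor any substitute for them. A single pigeonhole count produces the long interval, and the diameter bounds follow from the interval in a few lines.
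\end{abstract}

\maketitle

\section{Introduction}

We write $|X|$ for the inner Lebesgue measure of $X\subset\R$, and $\diam X=\sup X-\inf X$. The only set below that may fail to be measurable is the sumset in the following theorem.

\begin{theorem}[de Roton {\cite[Theorem 1]{dR}}]\label{main}
Let $A,B\subset\R$ be bounded measurable sets of positive measure. Suppose that either
\begin{enumerate}
\item[(i)] $|A+B|<|A|+|B|+\min(|A|,|B|)$, or
\item[(ii)] $\diam B\le\diam A$ and $|A+B|<|A|+2|B|$.
\end{enumerate}
Then
\begin{enumerate}
\item[(1)] $\diam A\le|A+B|-|B|$,
\item[(2)] $\diam B\le|A+B|-|A|$,
\item[(3)] $A+B$ contains an interval of length $|A|+|B|$.
\end{enumerate}
\end{theorem}

For sets of integers, the analogues of (1) and (2) are Freiman's $3k-4$ theorem \cite{F59} and its two-set versions \cite{F62,LS,St}. The analogue of (3) is due to Freiman \cite{F09} for $A=B$, and to Bardaji and Grynkiewicz \cite{BG} in general.

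\subsection*{Previous proofs}
The only proof of the whole of Theorem~\ref{main} that I know is de Roton's. It has three stages.
\begin{enumerate}
\item[(a)] Raikov's theorem \cite{Ra} gives $\mu(X+Y)\ge\min(1,\mu(X)+\mu(Y))$ for nonempty compact $X,Y\subset\R/\Z$.
\item[(b)] Ruzsa \cite{Ru} reduces modulo a diameter, sorts the residues into layers by multiplicity, applies (a) to each layer, and optimizes over the number of layers. The resulting inequalities give (1) and (2).
\item[(c)] Knowing from (1) that $\diam A<|A|+|B|$, de Roton obtains (3) by studying how the graphs of two density functions cross between three regions.
\end{enumerate}

There are other proofs of the diameter bound in the case $A=B$. Figalli and Jerison \cite{FJ} discretize and apply the Cauchy--Davenport theorem. Franchi, Gowers and Yip \cite{FGY} deduce it by an amplification argument from their inequality
\[
|A+A|\ge 4|A|-2\sup_I\,(2|A\cap I|-|I|),
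\]
where $I$ runs over intervals. They prove this inequality on the line, by an induction that uses a theory of balanced intervals.

\subsection*{What is new}
The contribution of this note is a proof of Theorem~\ref{main}, under either hypothesis and with all three conclusions, in which stages (a) and (b) disappear. They are not reproved in another form: there is no quotient group, no Dyson $e$-transform and no appeal to a theorem about integers. Only basic properties of Lebesgue measure are assumed. Three observations make this possible.
\begin{itemize}
\item One inequality, involving one density function, holds whether or not $\diam A<|A|+|B|$ (Lemma~\ref{count}).
\item If $\diam A\ge|A|+|B|$, then wherever that inequality loses something, the pair can be cut into two pairs of the same kind. After cutting as often as possible, nothing is lost (Proposition~\ref{dich}, Case 1). This replaces Raikov's theorem.
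\item The interval can therefore be found first. It then yields both diameter bounds (Section~\ref{finish}, Step 3). This replaces Ruzsa's layers.
\end{itemize}

Several ingredients are borrowed. The pigeonhole inclusions \eqref{incl} appear in \cite{BG,dR}, and our $F(x)$ is de Roton's $g(x)-x$. Counting the sums $x$ and $x+\diam A$ together is the idea of \cite{Ru,LS}. Case 2 of Proposition~\ref{dich} is a shortened form of the crossing argument of \cite{BG,dR}. Cutting a set at a point chosen by its counting function also occurs in Freiman's inductive proof for integers; see \cite[Chapter 1]{Na}. The approximations in Section~\ref{finish} are routine; compare \cite{FJ}.

\section{Counting}

Let $p<q$. Call a pair $(A,B)$ \emph{anchored on $[p,q]$} if $A,B\subset[p,q]$ are finite unions of closed intervals, single points being allowed, and
\[
p\in A\cap B,\qquad q\in A.
\]
Either set may have measure zero. For a pair anchored on $[0,D]$, put $C=A\cap B$ and
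\[
F(x)=|A\cap[0,x]|+|B\cap[0,x]|-x\quad(0\le x\le D),
\qquad \Delta=F(D)=|A|+|B|-D.
\]
The function $F$ is continuous and piecewise linear, $F(0)=0$, and outside a finite set
\[
F'=\one_A+\one_B-1\le\one_C .
\]
Thus $F$ rises with slope $1$ on the intervals of $C$, and rises nowhere else. Finally, let
\[
P=\{x\in[0,D]:F(x)>0\},\qquad Q=\{x\in[0,D]:F(x)<\Delta\}.
\]

\begin{lemma}\label{count}
If $(A,B)$ is anchored on $[0,D]$, then
\begin{equation}\label{incl}
P\subset A+B,\qquad D+Q\subset A+B,
\end{equation}
and
\begin{equation}\label{key}
|A+B|\ \ge\ |A|+2|B|+|C\cap Q|-|C\setminus P|-2\max(\Delta,0).
\end{equation}
\end{lemma}

\begin{proof}
If $x\in P$, the subsets $A\cap[0,x]$ and $x-(B\cap[0,x])$ of $[0,x]$ have total measure $x+F(x)>x$. So they meet, and $x\in A+B$. If $x\in Q$, the subsets $A\cap[x,D]$ and $D+x-(B\cap[x,D])$ of $[x,D]$ have total measure $D-x+\Delta-F(x)>D-x$. So they meet, and $D+x\in A+B$. This proves \eqref{incl}.

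Since $0\in A\cap B$ and $D\in A$, the sumset therefore contains both $A\cup B\cup P\subset[0,D]$ and $D+(B\cup Q)\subset[D,2D]$. Hence
\[
|A+B|\ge|A\cup B\cup P|+|B\cup Q|.
\]
Outside a finite set we have
\begin{align*}
\one_{A\cup B\cup P}&=\one_A+\one_B-\one_{C\setminus P}-\one_PF',\\
\one_{B\cup Q}&=\one_B+\one_{A\cap Q}-\one_QF',
\end{align*}
as one sees by checking the first identity on and off $P$, and the second on and off $Q$. The terms $\one_PF'$ and $\one_QF'$ are the derivatives of $\max(F,0)$ and $\min(F,\Delta)$, so each has integral $\max(\Delta,0)$ over $[0,D]$. Integrating the two identities and using $C\subset A$ gives \eqref{key}.
\end{proof}

\section{Cutting}

\begin{proposition}\label{dich}
If $(A,B)$ is anchored on $[0,D]$, then $|A+B|\ge|A|+2|B|$ or $A+B$ contains a closed interval of length $|A|+|B|$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\Delta\le0$.} Here $Q$ is disjoint from $P$, so \eqref{key} reads
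\begin{equation}\label{sparse}
|A+B|\ge|A|+2|B|-\bigl|\{x\in C: F(0)\ge F(x)\ge F(D)\}\bigr|.
\end{equation}
Choose points $0=p_0<p_1<\dots<p_k=D$ such that
\[
p_0,\dots,p_{k-1}\in C,\qquad F(p_0)\ge F(p_1)\ge\dots\ge F(p_k),
\]
with $k$ as large as possible. Such points exist for $k=1$. There is a largest $k$, because $F$ is strictly increasing on each of the finitely many components of $C$, so each component contains at most one of $p_0,\dots,p_{k-1}$.

For $0\le i<k$, let $A_i$ and $B_i$ be the intersections of $A$ and $B$ with $[p_i,p_{i+1}]$. This pair is anchored on $[p_i,p_{i+1}]$. After translation by $-p_i$ its function is $F(p_i+x)-F(p_i)$, whose final value is at most $0$, so \eqref{sparse} applies to it. By the maximality of $k$, no point $x\in C\cap(p_i,p_{i+1})$ satisfies $F(p_i)\ge F(x)\ge F(p_{i+1})$. The last term of \eqref{sparse} therefore vanishes for this pair:
\[
|A_i+B_i|\ge|A_i|+2|B_i|.
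\]
The sets $A_i+B_i\subset[2p_i,2p_{i+1}]$ lie in $A+B$ and can overlap only at endpoints. Summing over $i$ gives $|A+B|\ge|A|+2|B|$.

\smallskip
\emph{Case 2: $\Delta>0$.} Here $C\setminus P\subset Q$, so \eqref{key} reads
\begin{equation}\label{dense}
|A+B|\ge|A|+2|B|+\bigl|\{x\in C:0<F(x)<\Delta\}\bigr|-2\Delta.
\end{equation}
Let $u$ be the last point where $F=0$, and $v$ the first point where $F=\Delta$. Then $(u,D]\subset P$ and $[0,v)\subset Q$. By \eqref{incl}, the closed set $A+B$ contains $[u,D+v]$.

If $u<v$, then $v-u\ge\Delta$ because $F'\le1$. So this interval has length at least $D+\Delta=|A|+|B|$.

If $v<u$, then $F$ climbs from $0$ to $\Delta$ twice, once in $[0,v]$ and once in $[u,D]$. Each of these disjoint intervals has a subinterval on which $F$ starts at $0$, ends at $\Delta$, and lies strictly between these values in the interior. Since $F'\le\one_C$, each subinterval meets $C$ in measure at least $\Delta$. So \eqref{dense} gives $|A+B|\ge|A|+2|B|$.
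\end{proof}

\section{Proof of Theorem~\ref{main}}\label{finish}

Hypothesis (i) and the set of conclusions are symmetric in $A$ and $B$. If the sets are named so that $\diam B\le\diam A$, then (i) implies (ii). So we assume (ii), and write $L=|A|+|B|$.

\smallskip
\emph{Step 1: conclusion (3) for compact sets.} Translate so that $\min A=\min B=0$. For $\varepsilon>0$, the sets $A+[0,\varepsilon]$ and $B+[0,\varepsilon]$ are finite unions of closed intervals, and they form a pair anchored on $[0,\max A+\varepsilon]$. Their sum $S_\varepsilon=A+B+[0,2\varepsilon]$ decreases to $A+B$ as $\varepsilon\downarrow0$, so $|S_\varepsilon|<|A|+2|B|$ for small $\varepsilon$. By Proposition~\ref{dich}, the nested compact sets $\{z:[z,z+L]\subset S_\varepsilon\}$ are nonempty. A point $z$ common to all of them satisfies $[z,z+L]\subset A+B$.

\smallskip
\emph{Step 2: conclusion (3) for measurable sets.} Choose compact sets $A_n\subset A$ with $|A_n|\to|A|$. By adding two points of $A$ to each, arrange that $\diam A_n\to\diam A$. Since $\diam B\le\diam A$, we can then choose compact sets
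\[
B_n\subset B\cap[\inf B,\ \inf B+\diam A_n]\quad\text{with}\quad|B_n|\to|B|.
\]
As $|A_n+B_n|\le|A+B|$, the pair $(A_n,B_n)$ satisfies (ii) for large $n$. By Step 1, $A+B$ contains an interval $[z_n,\,z_n+|A_n|+|B_n|]$. If $z$ is a limit point of the bounded sequence $(z_n)$, then
\[
(z,z+L)\subset A+B.
\]

\smallskip
\emph{Step 3: conclusions (1) and (2).} Let $a<a'$ be points of $A$, and put $t=\min(a'-a,L)$. The three measurable sets
\[
a+\bigl(B\cap(-\infty,z-a]\bigr),\qquad (z,z+t),\qquad a'+\bigl(B\cap(z-a,\infty)\bigr)
\]
lie in $A+B$, and each lies to the left of the next. Hence $|A+B|\ge|B|+t$. Take the supremum over $a$ and $a'$, and then repeat the argument with $A$ and $B$ exchanged. This gives
\[
|A+B|\ge|B|+\min(\diam A,L),\qquad |A+B|\ge|A|+\min(\diam B,L).
\]
Since $|A+B|<|B|+L$, the first inequality forces $\diam A<L$. Then $\diam B\le\diam A<L$ too, and the two inequalities are (1) and (2). \qed

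\end{document}
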